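# Upper and lower classes for delayed sums of random fields

Claude

*Autonomous unpublished manuscript*

The law of the single logarithm of Gut and Stadtmüller gives the leading term of the extreme fluctuations of delayed sums of an i.i.d. random field. We sharpen it to a necessary and sufficient series test for upper and lower classes. The test requires no moments and allows window edges that range from small powers up to linear growth. Under the moment condition of the original law it takes a Gaussian form and yields the exact second-order term. A law of the single logarithm for general windows in every dimension also follows.

*Keywords:* delayed sums; integral test; law of the single logarithm; random fields; truncated variance; upper and lower classes; window

## 1. Introduction

This paper determines which boundaries are crossed infinitely often by the delayed sums of an i.i.d. random field.

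Let $X$ and $\{X_{\mathbf k},\mathbf k\in\mathbf Z_+^d\}$ be i.i.d., and let
$$0<\alpha=\alpha_1=\dots=\alpha_p<\alpha_{p+1}\le\dots\le\alpha_d<1. \tag{1.1}$$
Write $T_{\mathbf n}$ for the sum of the $X_{\mathbf k}$ over the window with lower corner $\mathbf n$ and edges $\lfloor n_i^{\alpha_i}\rfloor$, and $v_{\mathbf n}$ for the number of summands. Put $|\mathbf n|=\prod n_i$ and $\log^+x=\max\{\log x,1\}$. The law of the single logarithm (LSL) states that
$$\limsup_{\mathbf n\to\infty}\frac{T_{\mathbf n}}{\sqrt{2v_{\mathbf n}\log|\mathbf n|}}=\sigma\sqrt{1-\alpha}\quad\text{a.s.}, \tag{1.2}$$
provided that
$$\mathrm E|X|^{2/\alpha}(\log^+|X|)^{p-1-1/\alpha}<\infty,\qquad \mathrm EX=0,\qquad \mathrm EX^2=\sigma^2. \tag{1.3}$$
These conditions are also necessary. The result is due to Lai [16] for $d=1$, and to Gut and Stadtmüller for equal exponents [13] and for unequal ones [14].

Edges of the form $n/L(n)$, with $L$ slowly varying, were treated by Gut, Jonsson and Stadtmüller [12] for $d=1$. Some particular windows of this kind in dimension two appear in [15]. For $d=1$, Einmahl and Mason [7] obtained one-sided lim sup results for increments of sums of arbitrary positive random variables.

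These are first-order results. For instance, (1.2) does not say whether the boundary $\sigma\sqrt{2(1-\alpha)v_{\mathbf n}\log|\mathbf n|}$ itself is crossed infinitely often.

For ordinary partial sums such questions are answered by the Kolmogorov–Erdős–Petrowski test. Feller [9] saw that truncated variances must enter the test when only a second moment is assumed; see Einmahl [4, 5] and Dierickx and Einmahl [3] for complete proofs and extensions. Einmahl and Li [6] used truncated variances to obtain first-order laws when the variance is infinite. Chan and Lai [2] gave upper and lower class criteria for multiindexed partial sums under a third moment. For Gaussian fields and for increments of the Wiener process, see [17, 19].

Our main result is a test for delayed sums which holds in every dimension and for every nondegenerate distribution. One consequence is that (1.3) alone, with $\sigma>0$, implies
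$$P\Big(T_{\mathbf n}>\sigma\sqrt{v_{\mathbf n}\big(2(1-\alpha)\log|\mathbf n|+\eta\log\log|\mathbf n|\big)}\ \text{ i.o.}\Big)=\begin{cases}0,&\eta>\kappa,\\ 1,&0\le\eta\le\kappa,\end{cases} \tag{1.4}$$
where
$$\kappa=2p-1+2\sum_{i=1}^d\frac{\alpha}{\alpha_i}. \tag{1.5}$$
In the setting of [13] we have $\kappa=4d-1$. Thus the dimension and the larger exponents, which do not affect the limit in (1.2), appear in the next term.

Section 2 contains the test. Sections 3 and 4 supply the tools, and Section 5 the proof. In Section 6 we specialize to power windows and prove (1.4). Section 7 gives an LSL for general windows, and Section 8 contains some remarks.

## 2. Setting and main result

Let $d\ge1$ and order $\mathbf Z_+^d$ coordinatewise. For $N\ge1$ set
$$D_N=\{\mathbf n:n_i\ge N\text{ for all }i\}.$$
As in [13], $\mathbf n\to\infty$ means that all coordinates tend to infinity, so that $\limsup_{\mathbf n\to\infty}=\inf_N\sup_{D_N}$.

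The edges of the windows are integer-valued functions $a_1,\dots,a_d$ such that, for some $c_0,\gamma>0$ and all positive integers $k,n$,
$$a_i(1)=1,\qquad 0\le a_i(n+1)-a_i(n)\le1, \tag{2.1}$$
$$a_i(kn)\ge c_0k^\gamma a_i(n). \tag{2.2}$$
Examples are $\lfloor n^\alpha\rfloor$ for $0<\alpha\le1$, $\lfloor n/\log^+n\rfloor$ and $\lfloor n/\log^+\log^+n\rfloor$. Different coordinates may be of different types. Set
$$W_{\mathbf n}=\prod_{i=1}^d(n_i,n_i+a_i(n_i)],\qquad v_{\mathbf n}=\prod_{i=1}^da_i(n_i),\qquad T_{\mathbf n}=\sum_{\mathbf k\in W_{\mathbf n}}X_{\mathbf k}.$$
Intervals of indices always consist of integers.

Let $X$ be nondegenerate, and write
$$X^{(y)}=XI\{|X|\le y\},\qquad \mu(y)=\mathrm EX^{(y)},\qquad \sigma^2(y)=\operatorname{Var}X^{(y)}.$$
Fix $N$ and a positive, coordinatewise nondecreasing field $\{\varphi_{\mathbf n},\mathbf n\in D_N\}$. The boundary and its standardized height are
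$$b_{\mathbf n}=\sqrt{v_{\mathbf n}}\,\varphi_{\mathbf n}\qquad\text{and}\qquad u_{\mathbf n}=\frac{\varphi_{\mathbf n}}{\sigma(b_{\mathbf n})}.$$
By (2.2), $b_{\mathbf n}\to\infty$ as $|\mathbf n|\to\infty$. Hence $\sigma(b_{\mathbf n})>0$ with finitely many exceptions, which we ignore.

We call constants $\beta_{\mathbf n}$ an *admissible centering* if, for some $\theta\ge0$ and all but finitely many $\mathbf n$,
$$|\beta_{\mathbf n}-v_{\mathbf n}\mu(b_{\mathbf n})|\le\theta\,\frac{\sqrt{v_{\mathbf n}}\,\sigma(b_{\mathbf n})}{1+u_{\mathbf n}}. \tag{2.3}$$
Finally, for $x>0$, let
$$\psi(x)=\frac1xe^{-x^2/2},\qquad F_{\mathbf n}(x)=\psi(x)\prod_{i=1}^d\min\Big\{1,\frac{x^2}{a_i(n_i)}\Big\}.$$
The function $F_{\mathbf n}$ decreases on $[\sqrt{2d},\infty)$. Unless otherwise indicated, sums over $\mathbf n$ extend over $D_N$, and "i.o." means for infinitely many $\mathbf n\in D_N$.

**Theorem 2.1.** *Let $X$ be any nondegenerate random variable, and consider the conditions*
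$$\sum_{\mathbf n}P(|X|>b_{\mathbf n})<\infty, \tag{A}$$
$$u_{\mathbf n}\to\infty\ \text{ as }|\mathbf n|\to\infty\qquad\text{and}\qquad\sum_{\mathbf n}F_{\mathbf n}(u_{\mathbf n})<\infty. \tag{B}$$

(i) *If* (A) *and* (B) *hold, then, for every admissible centering,*
$$P(|T_{\mathbf n}-\beta_{\mathbf n}|>b_{\mathbf n}\text{ i.o.})=0.$$

(ii) *If* (A) *holds and* (B) *fails, then, for every admissible centering,*
$$P(T_{\mathbf n}-\beta_{\mathbf n}>b_{\mathbf n}\text{ i.o.})=P(T_{\mathbf n}-\beta_{\mathbf n}<-b_{\mathbf n}\text{ i.o.})=1.$$

(iii) *If* (A) *fails, then, for arbitrary constants $\beta_{\mathbf n}$,*
$$\sup_{\mathbf n\in D_N}\frac{|T_{\mathbf n}-\beta_{\mathbf n}|}{b_{\mathbf n}}=\infty\quad a.s.$$

**Remark 2.1.** The centering $\beta_{\mathbf n}=0$ is admissible if $X$ is symmetric. It is also admissible if $\mathrm EX=0$ and $\mathrm EX^2=\sigma^2<\infty$. In that case
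$$v_{\mathbf n}|\mu(b_{\mathbf n})|\le v_{\mathbf n}\sigma^2/b_{\mathbf n}=\sqrt{v_{\mathbf n}}\,\sigma^2/\varphi_{\mathbf n},$$
while $\sigma(b_{\mathbf n})\to\sigma$ and $\varphi_{\mathbf n}$ is bounded away from zero.

Below, $c$ and $C$ are positive constants which may vary from line to line but never depend on the running indices. We write $f\asymp g$ if $cg\le f\le Cg$.

## 3. Preliminaries

We first divide $D_N$ into blocks. For each $i$ let
$$t_{i,-1}=t_{i,0}=N,\qquad t_{i,j+1}=t_{i,j}+a_i(t_{i,j}),\quad j\ge0.$$
Let $\Lambda$ consist of the points $\mathbf t=(t_{1,j_1},\dots,t_{d,j_d})$ with all $j_i\ge0$. For such a point put $\mathbf t^-=(t_{1,j_1-1},\dots,t_{d,j_d-1})$ and
$$B_{\mathbf t}=\prod_i[t_i,t_i+a_i(t_i)),\qquad B^*_{\mathbf t}=\prod_i[t_i^-,t_i+a_i(t_i)).$$
The blocks $B_{\mathbf t}$ partition $D_N$, and each point lies in at most $2^d$ of the sets $B^*_{\mathbf t}$. The windows $W_{\mathbf t}$, $\mathbf t\in\Lambda$, are disjoint. By (2.1),
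$$\tfrac12a_i(t_i)\le a_i(n_i)\le2a_i(t_i),\qquad\mathbf n\in B^*_{\mathbf t}. \tag{3.1}$$

Fix $q>\max\{2,2d/\gamma\}$ and define
$$g_{\mathbf n}=\mathrm E\big(\min\{1,|X|/b_{\mathbf n}\}\big)^q,\qquad G_{\mathbf t}=v_{\mathbf t}\,g_{\mathbf t^-}.$$
The field $g_{\mathbf n}$ is nonincreasing. All errors caused by large summands will be bounded by these quantities. Their summability is a multiindex form of a classical argument; compare Feller [10] and [6].

**Lemma 3.1.** *If* (A) *holds, then $\sum_{\mathbf n}P(|X|>\varepsilon b_{\mathbf n})<\infty$ for every $\varepsilon>0$. Moreover,*
$$\sum_{\mathbf n}g_{\mathbf n}<\infty,\qquad\sum_{\mathbf t\in\Lambda}G_{\mathbf t}<\infty,\qquad v_{\mathbf n}g_{\mathbf n}\to0\ \text{ as }|\mathbf n|\to\infty.$$

**Proof.** Let $k$ be a positive integer. If $\mathbf n\in D_N$ has a coordinate $n_i\ge kN$, replace the first such coordinate by $\lfloor n_i/k\rfloor$. The new point $\mathbf n'$ lies in $D_N$ and satisfies $b_{\mathbf n}\ge(c_0k^\gamma)^{1/2}b_{\mathbf n'}$. Each $\mathbf n'$ arises at most $dk$ times. Hence
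$$\sum_{\mathbf n}P\big(|X|>(c_0k^\gamma)^{-1/2}b_{\mathbf n}\big)\le(kN)^d+dk\sum_{\mathbf n}P(|X|>b_{\mathbf n})\le Ck^d.$$
It follows that $\sum_{\mathbf n}P(|X|>\varepsilon b_{\mathbf n})\le C\varepsilon^{-2d/\gamma}$ for $0<\varepsilon\le1$. Integration against $q\varepsilon^{q-1}d\varepsilon$ over $(0,1)$ gives $\sum g_{\mathbf n}<\infty$.

For $\mathbf t\in\Lambda$, consider the rectangle whose $i$th side is $(t_i^-,t_i]$ if $t_i>N$ and $\{N\}$ if $t_i=N$. These rectangles are disjoint. The one attached to $\mathbf t$ has at least $(2N)^{-d}v_{\mathbf t}$ points, all of them $\le\mathbf t$. Thus $\sum_\Lambda v_{\mathbf t}g_{\mathbf t}<\infty$.

The map $\mathbf t\mapsto\mathbf t^-$ is at most $2^d$-to-one and $v_{\mathbf t}\le2^dv_{\mathbf t^-}$, so $\sum_\Lambda G_{\mathbf t}<\infty$. Finally, $v_{\mathbf n}g_{\mathbf n}\le2^dG_{\mathbf t}$ on $B_{\mathbf t}$. $\square$

For a field $\{Y_{\mathbf k}\}$ and a rectangle $R$, write $Y(R)=\sum_{\mathbf k\in R}Y_{\mathbf k}$. Let $Y^*(R)$ be the maximum of $|Y(R')|$ over all rectangles $R'\subset R$.

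**Lemma 3.2.** *Let the $Y_{\mathbf k}$ be independent and bounded, with mean $0$.*

(a) *For $r\ge2$,*
$$\mathrm E\,Y^*(R)^r\le C(r,d)\Big(\sum_{\mathbf k\in R}\mathrm E|Y_{\mathbf k}|^r+(\operatorname{Var}Y(R))^{r/2}\Big).$$

(b) *If $\lambda>0$, $\lambda|Y_{\mathbf k}|\le K$ and $\lambda^2\operatorname{Var}Y(R)\le K$, then $\mathrm Ee^{\lambda Y^*(R)}\le C(K,d)$.*

**Proof.** Let $S_{\mathbf k}$ run through the sums over the subrectangles that share the lower corner of $R$. By inclusion–exclusion, $Y^*(R)\le2^d\max|S_{\mathbf k}|$. Cairoli's inequality [1], which is Doob's inequality applied in each coordinate, gives
$$\mathrm E\max_{\mathbf k}f(S_{\mathbf k})^r\le\Big(\frac r{r-1}\Big)^{rd}\mathrm Ef(Y(R))^r$$
for convex $f\ge0$ and $r>1$.

For (a), take $f(x)=|x|$. Rosenthal's inequality [20] states that $\mathrm E|Y(R)|^r$ has a bound of the asserted form.

For (b), take $r=2$ and $f(x)=\exp(2^{d-1}\lambda|x|)$, and use $\mathrm E\exp(\pm2^d\lambda Y_{\mathbf k})\le\exp(C\lambda^2\mathrm EY_{\mathbf k}^2)$. $\square$

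## 4. Truncation and exponential bounds

The definition of $g_{\mathbf n}$ gives
$$P(|X|>b_{\mathbf n}/y)\le y^qg_{\mathbf n}\quad(y\ge1),\qquad \mathrm E|X^{(b_{\mathbf n})}|^s\le b_{\mathbf n}^sg_{\mathbf n}\quad(s\ge q). \tag{4.1}$$
For $0<x\le y$ we have $|X^{(y)}-X^{(x)}|\le yI\{|X|>x\}$. Since standard deviation is a seminorm,
$$|\mu(y)-\mu(x)|\le yP(|X|>x),\qquad|\sigma(y)-\sigma(x)|\le y\sqrt{P(|X|>x)}. \tag{4.2}$$
The field $u_{\mathbf n}$ need not be monotone, but (4.2) and the monotonicity of $\varphi$ provide a substitute:
$$\frac1{u_{\mathbf n}}\le\frac1{u_{\mathbf m}}+\sqrt{v_{\mathbf n}g_{\mathbf m}},\qquad\mathbf m\le\mathbf n. \tag{4.3}$$

From now on $r=4q+8$. Call $\mathbf n$ *regular* if $u_{\mathbf n}\ge2$ and $v_{\mathbf n}g_{\mathbf n}\le u_{\mathbf n}^{-r}$. At a regular point we truncate at the level
$$\tau_{\mathbf n}=b_{\mathbf n}u_{\mathbf n}^{-4}.$$
By (4.1) and (4.2),
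$$v_{\mathbf n}P(|X|>\tau_{\mathbf n})\le u_{\mathbf n}^{4q}v_{\mathbf n}g_{\mathbf n}\le u_{\mathbf n}^{-8}, \tag{4.4}$$
$$\Big|\frac{\sigma(\tau_{\mathbf n})}{\sigma(b_{\mathbf n})}-1\Big|\le u_{\mathbf n}^{-3},\qquad\frac{|X^{(\tau_{\mathbf n})}-\mu(\tau_{\mathbf n})|}{\sigma(\tau_{\mathbf n})}\le4\sqrt{v_{\mathbf n}}\,u_{\mathbf n}^{-3}. \tag{4.5}$$

We need exponential bounds that are correct up to a constant factor. They come from Cramér's change of measure, as in Feller [8].

**Lemma 4.1.** *For $K\ge1$ there are $x_0,c,C$, depending only on $K$, with the following property. Let $x\ge x_0$, and let $S$ be a finite sum of independent, centered random variables bounded by $Kx^{-3}$. If $V=\operatorname{Var}S\in[1/9,1]$, then*
$$P(S>z)\le\frac Cx\exp\Big\{\frac{Vx^2}2-xz\Big\}\qquad\text{for all real }z. \tag{4.6}$$
*If $V=1$, then also $P(S>x)\ge c\psi(x)$.*

**Proof.** Let $\chi(y)=\log\mathrm Ee^{yS}$ and $dP_y=e^{yS-\chi(y)}dP$. Under $P_y$ the summands remain independent. For $0\le y\le x$, the law of each summand has a density between $e^{-2K/x^2}$ and $e^{2K/x^2}$ with respect to its original law.

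Since $\operatorname{Var}\xi=\frac12\mathrm E(\xi-\xi')^2$ for an independent copy $\xi'$, we get $\chi''(y)=V+O(x^{-2})$. Therefore
$$\chi'(x)=Vx+O(1/x),\qquad\chi(x)=Vx^2/2+O(1).$$
By the Berry–Esseen theorem, the distribution function of $S$ under $P_x$ is within $O(x^{-3})$ of the normal one with mean $\chi'(x)$ and variance $\chi''(x)$. Every interval of length $1/x$ thus has $P_x$-probability at most $C/x$. Splitting $(z,\infty)$ into such intervals gives
$$P(S>z)\le e^{\chi(x)-xz}\sum_{j\ge0}e^{-j}\,\frac Cx,$$
which is (4.6).

If $V=1$, the same approximation gives $P_x(x<S\le x+1/x)\ge c/x$. Hence $P(S>x)\ge e^{\chi(x)-x^2-1}c/x$. $\square$

The next lemma shows that windows displaced by a fraction $x^{-2}$ of their edges can be treated as a single window. This scale is familiar from Pickands' work [18] on Gaussian extremes.

**Lemma 4.2.** *For $K\ge1$ there are $x_1$ and $C$, depending only on $K$ and $d$, with the following property. Let $x\ge x_1$ and $\mathbf z\in\mathbf Z_+^d$. Let the $Y_{\mathbf k}$ be i.i.d. with mean $0$, variance $1$ and $|Y_{\mathbf k}|\le K\sqrt{v_{\mathbf z}}\,x^{-3}$. With*
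$$Q=\{\mathbf n:0\le n_i-z_i\le Ka_i(z_i)/x^2\text{ for all }i\},$$
*we have*
$$P\Big(\max_{\mathbf n\in Q}Y(W_{\mathbf n})>\sqrt{v_{\mathbf z}}\,(x-K/x)\Big)\le C\psi(x).$$

**Proof.** Write $a_i=a_i(z_i)$ and $h_i=\lfloor Ka_i/x^2\rfloor$. In coordinate $i$ take the three intervals
$$(z_i,z_i+h_i],\qquad(z_i+h_i,z_i+a_i],\qquad(z_i+a_i,z_i+a_i+2h_i].$$
Their products are $3^d$ disjoint rectangles, some possibly empty. By (2.1), every $W_{\mathbf n}$ with $\mathbf n\in Q$ lies in their union and contains the central rectangle $R_0$. For large $x$, $R_0$ has between $v_{\mathbf z}/2$ and $v_{\mathbf z}$ points, and each other rectangle $R_j$ has at most $2Kv_{\mathbf z}/x^2$ points.

Consequently
$$\max_{\mathbf n\in Q}Y(W_{\mathbf n})\le Y(R_0)+M,\qquad M=\sum_{j\ne0}Y^*(R_j),$$
and all terms on the right are independent. Lemma 3.2(b) gives $\mathrm E\exp(xM/\sqrt{v_{\mathbf z}})\le C$. Condition on $M$ and apply (4.6) to $Y(R_0)/\sqrt{v_{\mathbf z}}$. The probability in question is then at most
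$$\frac Cx\,\mathrm E\exp\Big\{\frac{x^2}2-x^2+K+\frac{xM}{\sqrt{v_{\mathbf z}}}\Big\}\le C\psi(x).\qquad\square$$

## 5. Proof of Theorem 2.1

The division into small, intermediate and large summands follows [9, 13, 16]. A division into blocks that need a precise estimate and blocks for which a crude one suffices is also used in [5]. In (i) and (ii) it is enough to consider upward crossings, since $X$ may be replaced by $-X$.

### 5.1. Sufficiency – the upper class

Assume (A) and (B). For $\mathbf t\in\Lambda$, let $E_{\mathbf t}$ be the event that $T_{\mathbf n}-\beta_{\mathbf n}>b_{\mathbf n}$ for some $\mathbf n\in B_{\mathbf t}$. We shall show that, for large $|\mathbf t|$,
$$P(E_{\mathbf t})\le CG_{\mathbf t}+C\sum_{\mathbf m\in B^*_{\mathbf t}}F_{\mathbf m}(u_{\mathbf m}). \tag{5.1}$$
Part (i) then follows from Lemma 3.1, (B) and the Borel–Cantelli lemma.

Write $u,b,v,G$ for $u_{\mathbf t},b_{\mathbf t},v_{\mathbf t},G_{\mathbf t}$. By taking $|\mathbf t|$ large, we may assume that $G$ is small and that $u_{\mathbf m}$ is large throughout $B^*_{\mathbf t}$. All windows $W_{\mathbf n}$ with $\mathbf n\in B_{\mathbf t}$ lie in
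$$R=\prod_i(t_i,t_i+3a_i(t_i)],$$
which has $3^dv$ points. If a crossing occurs at $\mathbf n\in B_{\mathbf t}$, then (2.3) and (4.2) give, for every $0<y\le b$,
$$T_{\mathbf n}-v_{\mathbf n}\mu(y)>b_{\mathbf n}\big(1-\theta u_{\mathbf n}^{-2}-2^dvP(|X|>y)\big). \tag{5.2}$$

#### 5.1.1. A crude estimate

Let $U_{\mathbf k}=X_{\mathbf k}^{(b)}-\mu(b)$. Then $\operatorname{Var}U(R)=3^db^2/u^2$, so Lemma 3.2(a) and (4.1) yield
$$P(U^*(R)>b/4)\le C(G+u^{-r}). \tag{5.3}$$
The same bound holds if one of the $U_{\mathbf k}$ is replaced by zero.

By (5.2) with $y=b$,
$$E_{\mathbf t}\cap\Big\{\max_{\mathbf k\in R}|X_{\mathbf k}|\le b\Big\}\subset\{U^*(R)>b/2\}. \tag{5.4}$$
Since $P(\max_R|X_{\mathbf k}|>b)\le3^dG$, we obtain $P(E_{\mathbf t})\le C(G+u^{-r})$. This proves (5.1) when $G>u^{-r}$.

From now on suppose that $G\le u^{-r}$. Then $\mathbf t$ is regular. Put $\tau=\tau_{\mathbf t}$, and split $E_{\mathbf t}$ into $E'$, $E''$ and $E'''$ according as $\max_R|X_{\mathbf k}|$ lies in $[0,\tau]$, $(\tau,b/8]$ or $(b/8,\infty)$.

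#### 5.1.2. The events $E''$ and $E'''$

By (4.1), $P(E''')\le3^d8^qG$.

On $E''$ there is a $\mathbf k\in R$ with $\tau<|X_{\mathbf k}|\le b/8$. Since $\mu(b)/b\to0$ by dominated convergence, we have $|U_{\mathbf k}|\le b/4$. By (5.4), $U^*(R)$ still exceeds $b/4$ after $U_{\mathbf k}$ has been replaced by zero. The modified field is independent of $X_{\mathbf k}$. Summing over $\mathbf k$ and using (4.4) and (5.3), we get
$$P(E'')\le3^dvP(|X|>\tau)\cdot Cu^{-r}\le Cu^{4q-r}G\le CG.$$

#### 5.1.3. The event $E'$

Set
$$Y_{\mathbf k}=\frac{X_{\mathbf k}^{(\tau)}-\mu(\tau)}{\sigma(\tau)},\qquad\tilde u_{\mathbf n}=\frac{\varphi_{\mathbf n}}{\sigma(\tau)}.$$
The field $\tilde u_{\mathbf n}$ is nondecreasing. By (4.2) and (4.4),
$$|1/\tilde u_{\mathbf n}-1/u_{\mathbf n}|\le2^{d/2}u^{-4},\qquad\mathbf n\in B_{\mathbf t}. \tag{5.5}$$
In particular, $u/2\le\tilde u_{\mathbf t}\le3u/2$. Also, (4.3) gives $u_{\mathbf n}\ge u/2$ on $B_{\mathbf t}$. Hence (5.2) with $y=\tau$ shows that on $E'$ some $\mathbf n\in B_{\mathbf t}$ satisfies
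$$Y(W_{\mathbf n})>\sqrt{v_{\mathbf n}}\,\tilde u_{\mathbf n}\big(1-(4\theta+1)u^{-2}\big). \tag{5.6}$$

Let $h_i=\lceil a_i(t_i)/u^2\rceil$. Let $\mathbf z$ range over the points of $B_{\mathbf t}$ for which each $z_i-t_i$ is a multiple of $h_i$. There are at most $(2u^2)^d$ of them, and the cells $\prod_i[z_i,z_i+h_i)$ cover $B_{\mathbf t}$. Put
$$x_{\mathbf z}=\min\{\tilde u_{\mathbf z},2u\}\in[u/2,2u],\qquad K=32+16\theta.$$

On the cell of $\mathbf z$, the right side of (5.6) is at least $\sqrt{v_{\mathbf z}}(x_{\mathbf z}-K/x_{\mathbf z})$. Moreover, $h_i-1\le Ka_i(z_i)/x_{\mathbf z}^2$, and (4.5) gives $|Y_{\mathbf k}|\le K\sqrt{v_{\mathbf z}}\,x_{\mathbf z}^{-3}$. Lemma 4.2 therefore applies to each cell, so that
$$P(E')\le C\sum_{\mathbf z}\psi(x_{\mathbf z})\le C\sum_{\mathbf z:\,x_{\mathbf z}<2u}\psi(x_{\mathbf z}). \tag{5.7}$$
For the last step, note that $x_{\mathbf t}\le3u/2$ and that the omitted terms add up to at most $(2u^2)^d\psi(2u)\le\psi(x_{\mathbf t})$.

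#### 5.1.4. Combining the contributions

It remains to compare (5.7) with the series in (B). The rectangles $H_{\mathbf z}=\prod_i(z_i-h_i,z_i]$ are disjoint, and they lie in $B^*_{\mathbf t}$. Indeed, if $t_i>N$, then $h_i-1\le a_i(t_i)/2\le t_i-t_i^-$. If $t_i=N$, then $h_i=1$ as soon as $u^2\ge N$.

Suppose that $x_{\mathbf z}<2u$ and $\mathbf m\in H_{\mathbf z}$. Since $v_{\mathbf z}g_{\mathbf m}\le2^dG$, (4.3) and (5.5) give
$$1/u_{\mathbf m}\ge1/x_{\mathbf z}-Cu^{-4}.$$
Thus $u_{\mathbf m}\le x_{\mathbf z}+1/x_{\mathbf z}$. By the monotonicity of $F_{\mathbf m}$ and (3.1),
$$F_{\mathbf m}(u_{\mathbf m})\ge c\psi(x_{\mathbf z})\prod_i\min\Big\{1,\frac{u^2}{a_i(t_i)}\Big\}\ge\frac{c\psi(x_{\mathbf z})}{h_1\cdots h_d}.$$
Summing over $\mathbf m\in H_{\mathbf z}$ and then over $\mathbf z$, we find that $P(E')\le C\sum_{B^*_{\mathbf t}}F_{\mathbf m}(u_{\mathbf m})$. Together with Section 5.1.2, this proves (5.1) and hence (i).

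### 5.2. Necessity of (B) – the lower class

Assume that (A) holds and (B) fails.

#### 5.2.1. Bounded levels

Suppose first that $u_{\mathbf n}\le K$ for infinitely many $\mathbf n$. Each window meets only finitely many others, so we can choose an infinite sequence of such points with disjoint windows.

Along this sequence, truncation at $b_{\mathbf n}$ changes $T_{\mathbf n}$ with probability at most $v_{\mathbf n}g_{\mathbf n}\to0$. By (4.1), the Lyapunov ratio of order $q$ of the truncated sum is at most $(2K)^qv_{\mathbf n}g_{\mathbf n}\to0$. Hence
$$\frac{T_{\mathbf n}-v_{\mathbf n}\mu(b_{\mathbf n})}{\sqrt{v_{\mathbf n}}\,\sigma(b_{\mathbf n})}$$
is asymptotically standard normal. A crossing occurs whenever this quantity exceeds $K+\theta$, and the second Borel–Cantelli lemma gives (ii).

We may therefore assume that $u_{\mathbf n}\to\infty$ and $\sum F_{\mathbf n}(u_{\mathbf n})=\infty$.

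#### 5.2.2. A separated set of windows

If $u_{\mathbf n}\ge2$ and $\mathbf n$ is not regular, then
$$F_{\mathbf n}(u_{\mathbf n})\le u_{\mathbf n}^{2d}\psi(u_{\mathbf n})/v_{\mathbf n}\le Cu_{\mathbf n}^{-r}/v_{\mathbf n}\le Cg_{\mathbf n}.$$
By Lemma 3.1, the series still diverges over the set $\Gamma$ of regular points. After removing finitely many points, we may assume that $u_{\mathbf n}$ and $v_{\mathbf n}$ are large on $\Gamma$.

List $\Gamma$ in order of nondecreasing $u_{\mathbf n}$, and write $\prec$ for this order. Define
$$\rho(\mathbf n,\mathbf m)=\max_i\frac{|m_i-n_i|}{a_i(n_i)}.$$
Go through the list, and keep $\mathbf m$ unless some previously kept $\mathbf n$ has $\rho(\mathbf n,\mathbf m)<u_{\mathbf n}^{-2}$. Let $\Gamma_0$ be the set of kept points.

A kept point $\mathbf n$ accounts in this way for at most $\prod_i(1+2a_i(n_i)/u_{\mathbf n}^2)$ points $\mathbf m$, itself included. Each of them has $a_i(m_i)\ge a_i(n_i)/2$ for all $i$, so that
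$$F_{\mathbf m}(u_{\mathbf m})\le F_{\mathbf m}(u_{\mathbf n})\le2^dF_{\mathbf n}(u_{\mathbf n}).$$
Their total contribution to the series is at most $6^d\psi(u_{\mathbf n})$. Consequently
$$\sum_{\mathbf n\in\Gamma_0}\psi(u_{\mathbf n})=\infty. \tag{5.8}$$

Call $\mathbf m$ a *neighbour* of $\mathbf n$ if their windows meet. By (2.1), a neighbour satisfies $\rho(\mathbf n,\mathbf m)<1$ and $a_i(m_i)\ge a_i(n_i)/2$ for all $i$. Two kept neighbours of $\mathbf n$ with levels at most $y$ therefore differ by at least $a_i(n_i)/(2y^2)$ in some coordinate $i$. It follows that
$$\operatorname{Card}\{\text{neighbours }\mathbf m\in\Gamma_0\text{ of }\mathbf n:\ u_{\mathbf m}\le y,\ \rho(\mathbf n,\mathbf m)\le s\}\le(1+4sy^2)^d. \tag{5.9}$$

#### 5.2.3. Single windows

For $\mathbf n\in\Gamma_0$ let
$$Z_{\mathbf n}=\sum_{\mathbf k\in W_{\mathbf n}}\frac{X_{\mathbf k}^{(\tau_{\mathbf n})}-\mu(\tau_{\mathbf n})}{\sqrt{v_{\mathbf n}}\,\sigma(\tau_{\mathbf n})},\qquad y_{\mathbf n}=u_{\mathbf n}+\frac{\theta+1}{u_{\mathbf n}},$$
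and
$$A_{\mathbf n}=\Big\{Z_{\mathbf n}>y_{\mathbf n},\ \max_{\mathbf k\in W_{\mathbf n}}|X_{\mathbf k}|\le\tau_{\mathbf n}\Big\}.$$
The event $A_{\mathbf n}$ implies a crossing. Indeed, on $A_{\mathbf n}$, (2.3), (4.2), (4.4) and (4.5) give
$$\frac{T_{\mathbf n}-\beta_{\mathbf n}}{b_{\mathbf n}}>(1-u_{\mathbf n}^{-3})\big(1+(\theta+1)u_{\mathbf n}^{-2}\big)-u_{\mathbf n}^{-8}-\theta u_{\mathbf n}^{-2}>1.$$

The summands of $Z_{\mathbf n}$ are bounded by $4u_{\mathbf n}^{-3}$. Lemma 4.1 thus gives $P(Z_{\mathbf n}>y_{\mathbf n})\asymp\psi(y_{\mathbf n})\asymp\psi(u_{\mathbf n})$.

If $Z_{\mathbf n}>y_{\mathbf n}$, then the sum with its $\mathbf k$th term removed still exceeds $u_{\mathbf n}$. That sum is independent of $X_{\mathbf k}$. By (4.4) and (4.6),
$$P\Big(Z_{\mathbf n}>y_{\mathbf n},\ \max_{W_{\mathbf n}}|X_{\mathbf k}|>\tau_{\mathbf n}\Big)\le Cu_{\mathbf n}^{-8}\psi(u_{\mathbf n}).$$
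Hence
$$P(A_{\mathbf n})\asymp\psi(u_{\mathbf n}). \tag{5.10}$$

#### 5.2.4. Pairs of windows

Let $\mathbf n\prec\mathbf m$ be neighbours in $\Gamma_0$. In coordinate $i$, the edge that starts first has length $a=\min\{a_i(n_i),a_i(m_i)\}$, and the two edges share $a-|m_i-n_i|$ points. By the Cauchy–Schwarz inequality,
$$|\operatorname{Cov}(Z_{\mathbf n},Z_{\mathbf m})|\le\frac{\operatorname{Card}(W_{\mathbf n}\cap W_{\mathbf m})}{\sqrt{v_{\mathbf n}v_{\mathbf m}}}\le1-\rho(\mathbf n,\mathbf m).$$

The variable $S=(2Z_{\mathbf n}+Z_{\mathbf m})/3$ is a sum of independent, centered terms, one for each lattice point, bounded by $4u_{\mathbf n}^{-3}$. Its variance lies between $1/9$ and $1-\frac49\rho(\mathbf n,\mathbf m)$. On $A_{\mathbf n}\cap A_{\mathbf m}$ we have $S>u_{\mathbf n}$. Thus (4.6), with $x=z=u_{\mathbf n}$, gives
$$P(A_{\mathbf n}\cap A_{\mathbf m})\le C\psi(u_{\mathbf n})\exp\{-\tfrac29u_{\mathbf n}^2\rho(\mathbf n,\mathbf m)\}. \tag{5.11}$$

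Fix $\mathbf n$ and sum over its kept neighbours $\mathbf m\succ\mathbf n$. Group those with $u_{\mathbf m}\le2u_{\mathbf n}$ according to the integer part $j$ of $u_{\mathbf n}^2\rho(\mathbf n,\mathbf m)$. By (5.9) and (5.11), they contribute at most
$$C\psi(u_{\mathbf n})\sum_{j\ge0}(17+16j)^de^{-2j/9}\le C\psi(u_{\mathbf n}).$$
Group the others according to $ju_{\mathbf n}<u_{\mathbf m}\le(j+1)u_{\mathbf n}$, $j\ge2$. By (5.9) and (5.10), they contribute at most
$$C\sum_{j\ge2}\big(1+4(j+1)^2u_{\mathbf n}^2\big)^d\psi(ju_{\mathbf n})\le C\psi(u_{\mathbf n}).$$

#### 5.2.5. Final step

Let $J_l$ count how many of the first $l$ events $A_{\mathbf n}$, $\mathbf n\in\Gamma_0$, occur. Events belonging to non-neighbours are independent, so the preceding bounds and (5.10) give $\operatorname{Var}J_l\le C\,\mathrm EJ_l$. By (5.8) and (5.10), $\mathrm EJ_l\to\infty$.

Chebyshev's inequality shows that $J_l\to\infty$ in probability. Since $J_l$ is nondecreasing, the convergence is almost sure. This proves (ii).

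### 5.3. Necessity of (A)

Suppose that the supremum in (iii) is finite with positive probability. The $T_{\mathbf t}$, $\mathbf t\in\Lambda$, are independent, so the second Borel–Cantelli lemma provides a $K$ such that
$$\sum_{\mathbf t\in\Lambda}P(|T_{\mathbf t}-\beta_{\mathbf t}|>Kb_{\mathbf t})<\infty.$$
Let a superscript $s$ denote the difference with an independent copy. Lévy's inequality for the largest of independent symmetric summands (see [11]) gives
$$P\Big(\max_{W_{\mathbf t}}|X^s_{\mathbf k}|>2Kb_{\mathbf t}\Big)\le2P(|T^s_{\mathbf t}|>2Kb_{\mathbf t})\le4P(|T_{\mathbf t}-\beta_{\mathbf t}|>Kb_{\mathbf t}).$$
The left side is at least $\frac12\min\{1,v_{\mathbf t}P(|X^s|>2Kb_{\mathbf t})\}$. For large $|\mathbf t|$ we also have $P(|X^s|>2Kb_{\mathbf t})\ge\frac12P(|X|>3Kb_{\mathbf t})$. Since $B_{\mathbf t}$ has $v_{\mathbf t}$ points,
$$\sum_{\mathbf n}P(|X|>3Kb_{\mathbf n})\le\sum_{\mathbf t\in\Lambda}v_{\mathbf t}P(|X|>3Kb_{\mathbf t})<\infty.$$
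Lemma 3.1, applied to $3K\varphi$, now gives (A). This proves (iii) and completes the proof of Theorem 2.1. $\square$

## 6. Power windows

In this section $a_i(n)=\lfloor n^{\alpha_i}\rfloor$, with exponents as in (1.1). Under the assumptions of the LSL, the test depends on the distribution only through its variance.

**Theorem 6.1.** *Assume* (1.3) *with $\sigma>0$, and let $\varphi$ be positive and nondecreasing on $D_N$. Then*
$$P(T_{\mathbf n}>\sigma\sqrt{v_{\mathbf n}}\,\varphi_{\mathbf n}\text{ i.o.})=0\text{ or }1$$
*according as*
$$\sum_{\mathbf n}\frac{e^{-\varphi_{\mathbf n}^2/2}}{\varphi_{\mathbf n}}\prod_{i=1}^d\min\Big\{1,\frac{\varphi_{\mathbf n}^2}{n_i^{\alpha_i}}\Big\} \tag{6.1}$$
*converges or diverges. The same holds for $-T_{\mathbf n}$ and $|T_{\mathbf n}|$.*

**Proof.** We may take $\sigma=1$. The terms of (6.1) are of the same order as $F_{\mathbf n}(\varphi_{\mathbf n})$.

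As in [13, 14], the first condition in (1.3) is equivalent to
$$\sum_{\mathbf n}P(X^2>v_{\mathbf n}\log^+|\mathbf n|)<\infty. \tag{6.2}$$
To see this, recall that the number of $p$-tuples of integers $\ge N$ with product at most $y$ is of order $y(\log y)^{p-1}$ for large $y$. Since $\sum_nn^{-\alpha_i/\alpha}<\infty$ for $i>p$, the number of $\mathbf n$ with $v_{\mathbf n}\le y$ is of order $y^{1/\alpha}(\log y)^{p-1}$. As $\log^+|\mathbf n|\asymp\log^+v_{\mathbf n}$, the number with $v_{\mathbf n}\log^+|\mathbf n|<x^2$ is of order $x^{2/\alpha}(\log x)^{p-1-1/\alpha}$. Fubini's theorem gives the equivalence.

Next we reduce to boundaries that are not too low. There are at least $|\mathbf n|/N^d$ points $\mathbf m\le\mathbf n$ in $D_N$, and each satisfies $F_{\mathbf m}(\varphi_{\mathbf m})\ge c\psi(\varphi_{\mathbf n})/v_{\mathbf n}$. Convergence of (6.1) therefore implies $\psi(\varphi_{\mathbf n})\le C|\mathbf n|^{\alpha_d-1}$, and hence
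$$\liminf_{|\mathbf n|\to\infty}\frac{\varphi_{\mathbf n}^2}{\log|\mathbf n|}\ge2(1-\alpha_d). \tag{6.3}$$

Put $\hat\varphi_{\mathbf n}=\max\{\varphi_{\mathbf n},\sqrt{(1-\alpha_d)\log^+|\mathbf n|}\}$. If the series converges for either $\varphi$ or $\hat\varphi$, then (6.3), applied to that field, shows that the two differ at only finitely many points. If both series diverge, it suffices to prove that the higher boundary is crossed. So we may assume that $\varphi=\hat\varphi$.

Now (A) follows from (6.2) and Lemma 3.1, and $u_{\mathbf n}\ge\varphi_{\mathbf n}\to\infty$. By (1.3), $\mathrm E|X|^{2+\delta}<\infty$ for some $\delta>0$, so that
$$0\le1-\sigma^2(b_{\mathbf n})\le2\mathrm EX^2I\{|X|>b_{\mathbf n}\}\le C|\mathbf n|^{-\alpha\delta/2}.$$
Where $\varphi_{\mathbf n}\le\log|\mathbf n|$, this gives $u_{\mathbf n}^2-\varphi_{\mathbf n}^2\to0$ and thus $F_{\mathbf n}(u_{\mathbf n})\asymp F_{\mathbf n}(\varphi_{\mathbf n})$. At the other points, both terms are eventually bounded by $\exp\{-(\log|\mathbf n|)^2/2\}$, which is summable.

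Hence (B) is equivalent to the convergence of (6.1). Theorem 2.1 and Remark 2.1 finish the proof. $\square$

For the windows of [13], the series reduces to a single integral.

**Corollary 6.1.** *Let all exponents equal $\alpha$, assume* (1.3) *with $\sigma>0$, and let $f$ be positive and nondecreasing. Then $P(T_{\mathbf n}>\sigma\sqrt{v_{\mathbf n}}f(|\mathbf n|)\text{ i.o.})$ is $0$ or $1$ according as*
$$\int_2^\infty\frac{(\log t)^{d-1}}{t^\alpha}\,f(t)^{2d-1}e^{-f(t)^2/2}\,dt$$
*converges or diverges.*

**Proof.** If $f$ is bounded, both the integral and (6.1) diverge. Otherwise we may replace $f(t)$ by $\min\{f(t),\log^+t\}$ without affecting the convergence of either.

The function $w(t)=t^{-\alpha}f(t)^{2d}\psi(f(t))$ is eventually nonincreasing. The terms of (6.1) are at most $w(|\mathbf n|)$, with equality when $|\mathbf n|$ is large and all $n_i\ge|\mathbf n|^{1/(2d)}$. With or without the latter restriction, the number of points with $e^l\le|\mathbf n|<e^{l+1}$ is of order $e^ll^{d-1}$. So both the series and the integral converge exactly when $\sum_le^ll^{d-1}w(e^l)$ does. $\square$

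**Corollary 6.2.** *Assume* (1.3) *with $\sigma>0$. Then* (1.4) *holds on every $D_N$ with $N\ge3$, also with $-T_{\mathbf n}$ in place of $T_{\mathbf n}$. In particular,*
$$\limsup_{\mathbf n\to\infty}\frac{T_{\mathbf n}^2/(\sigma^2v_{\mathbf n})-2(1-\alpha)\log|\mathbf n|}{\log\log|\mathbf n|}=2p-1+2\sum_{i=1}^d\frac\alpha{\alpha_i}\quad a.s. \tag{6.4}$$

**Proof.** Take $\varphi_{\mathbf n}^2=2(1-\alpha)\log|\mathbf n|+\eta\log\log|\mathbf n|$. Group the points by the values $k_i=\lfloor\log n_i\rfloor$, and put $l=\sum k_i$. One group contributes to (6.1) at most a constant times
$$l^{-(1+\eta)/2}\prod_{i=1}^df_i(k_i),\qquad\text{where } f_i(k)=\min\{e^{\alpha k},\,le^{-(\alpha_i-\alpha)k}\}.$$
This is the exact order when all $k_i\ge\log N$.

For $i\le p$ we have $f_i\le l$. For $i>p$, summing two geometric series gives $\sum_kf_i(k)\le Cl^{\alpha/\alpha_i}$. Given $l$ and $k_{p+1},\dots,k_d$, there are at most $(l+1)^{p-1}$ choices of $k_1,\dots,k_p$. The groups with a given $l$ therefore contribute at most
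$$Cl^{-(1+\eta)/2+p-1+\sum_i\alpha/\alpha_i}=Cl^{-1+(\kappa-\eta)/2}.$$

For a matching lower bound, take $k_i=\lceil(\log l)/\alpha_i\rceil$ for $i>p$ and require $k_i\ge l/(2p)$ for $i\le p$. For large $l$ this leaves at least $cl^{p-1}$ groups. Each has $k_i\ge\log N$ and $f_i(k_i)\ge cl^{\alpha/\alpha_i}$ for all $i$.

Thus (6.1) converges if and only if $\eta>\kappa$, and Theorem 6.1 applies. $\square$

**Remark 6.1.** Corollary 6.2 contains (1.2) and its counterpart for the lim inf. Its assumptions cannot be weakened. By Theorem 7.1 below and the equivalence used for (6.2), even a finite lim sup of $|T_{\mathbf n}|/\sqrt{v_{\mathbf n}\log|\mathbf n|}$ forces the moment condition in (1.3) and $\mathrm EX=0$.

## 7. An LSL for general windows

We return to arbitrary edges satisfying (2.1) and (2.2). Set
$$\omega_{\mathbf n}=\prod_{i=1}^d\sum_{k=1}^{n_i}\frac1{a_i(k)},\qquad L_{\mathbf n}=\log^+\omega_{\mathbf n}.$$
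For the power windows of Section 6, $L_{\mathbf n}=\sum(1-\alpha_i)\log n_i+O(1)$. For the edges $n/\log n$, $L_{\mathbf n}\sim2\sum\log\log n_i$. The next theorem thus extends the two-dimensional examples of [15] to all dimensions and all combinations of edges.

**Theorem 7.1.** *If*
$$\mathrm EX=0,\qquad\mathrm EX^2=\sigma^2<\infty,\qquad\sum_{\mathbf n\in\mathbf Z_+^d}P(X^2>v_{\mathbf n}L_{\mathbf n})<\infty, \tag{7.1}$$
*then*
$$\limsup_{\mathbf n\to\infty}\frac{\pm T_{\mathbf n}}{\sqrt{2v_{\mathbf n}L_{\mathbf n}}}=\sigma\quad a.s. \tag{7.2}$$
*Conversely, if $\limsup_{\mathbf n\to\infty}|T_{\mathbf n}|/\sqrt{v_{\mathbf n}L_{\mathbf n}}$ is finite with positive probability, then* (7.1) *holds.*

**Proof.** Both $L_{\mathbf n}$ and $v_{\mathbf n}/L_{\mathbf n}$ tend to infinity with $|\mathbf n|$. This settles the case of a constant $X$, so let $X$ be nondegenerate.

By the Abel–Dini theorem, applied in each coordinate, $\sum_{D_N}v_{\mathbf n}^{-1}\omega_{\mathbf n}^{-s}$ converges if and only if $s>1$. Also,
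$$\psi(x)/v_{\mathbf n}\le F_{\mathbf n}(x)\le x^{2d}\psi(x)/v_{\mathbf n},\qquad x\ge1.$$
Consequently, on every $D_N$,
$$\text{if }\ \frac{u_{\mathbf n}^2}{2L_{\mathbf n}}\to\lambda\ \text{ as }|\mathbf n|\to\infty,\ \text{ then (B) holds for }\lambda>1\text{ and fails for }0\le\lambda<1. \tag{7.3}$$

Under (7.1), take $\varphi_{\mathbf n}=\sigma\sqrt{2\lambda L_{\mathbf n}}$ with $\lambda>0$. Lemma 3.1 gives (A). Theorem 2.1, Remark 2.1 and (7.3) then give (7.2).

For the converse, choose $K$ and $N$ such that, with positive probability, $|T_{\mathbf n}|\le K\sqrt{v_{\mathbf n}L_{\mathbf n}}$ throughout $D_N$. By Theorem 2.1(iii) and Lemma 3.1,
$$\sum_{D_N}P(X^2>\varepsilon v_{\mathbf n}L_{\mathbf n})<\infty\qquad\text{for all }\varepsilon>0.$$
Replacing each $n_i$ by $\max\{n_i,N\}$ is an at most $N^d$-to-one map, and it changes $v_{\mathbf n}L_{\mathbf n}$ by a bounded factor. Hence the series in (7.1) converges.

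With positive probability we also have $|T^s_{\mathbf n}|\le2K\sqrt{v_{\mathbf n}L_{\mathbf n}}$ throughout $D_N$. By Theorem 2.1, (B) holds for $X^s$ and $\varphi_{\mathbf n}=2K\sqrt{L_{\mathbf n}}$. If $X^s$ had infinite variance, we would have $u_{\mathbf n}^2=o(L_{\mathbf n})$, contrary to (7.3). Thus $\mathrm EX^2<\infty$.

The direct part now applies to $X-\mathrm EX$. It shows that $v_{\mathbf n}\mathrm EX=O(\sqrt{v_{\mathbf n}L_{\mathbf n}})$ as $\mathbf n\to\infty$, so $\mathrm EX=0$. $\square$

## 8. Additional remarks

### 8.1. Why no extra moment is needed

Changing $\eta$ in (1.4) moves the boundary by an amount of order $\sqrt{v_{\mathbf n}/\log|\mathbf n|}\,\log\log|\mathbf n|$. Yet (1.3) allows single summands to exceed the larger quantity $\sqrt{v_{\mathbf n}}$ infinitely often. Such summands are not negligible at the scale of the test. Section 5.1.2 shows instead that only finitely many of the windows containing them reach the boundary.

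### 8.2. The range of the test

Condition (2.2) excludes logarithmic edges, which belong to the Erdős–Rényi regime. Also, when (A) fails, Theorem 2.1 makes a two-sided assertion only. A one-sided test in that case would have to treat the two tails of $X$ separately.

## References

[1] Cairoli, R. (1970). Une inégalité pour martingales à indices multiples et ses applications. *Séminaire de Probabilités IV*, Lecture Notes in Math. **124**, 1–27.

[2] Chan, H.P. and Lai, T.L. (2006). Maxima of asymptotically Gaussian random fields and moderate deviation approximations to boundary crossing probabilities of sums of random variables with multidimensional indices. *Ann. Probab.* **34**, 80–121.

[3] Dierickx, G. and Einmahl, U. (2018). A general Darling–Erdős theorem in Euclidean space. *J. Theoret. Probab.* **31**, 1142–1165.

[4] Einmahl, U. (1989). The Darling–Erdős theorem for sums of i.i.d. random variables. *Probab. Theory Related Fields* **82**, 241–257.

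[5] Einmahl, U. (2021). Feller's upper-lower class test in Euclidean space. arXiv:2107.13229.

[6] Einmahl, U. and Li, D. (2005). Some results on two-sided LIL behavior. *Ann. Probab.* **33**, 1601–1624.

[7] Einmahl, U. and Mason, D.M. (1996). Some universal results on the behavior of increments of partial sums. *Ann. Probab.* **24**, 1388–1407.

[8] Feller, W. (1943). Generalization of a probability limit theorem of Cramér. *Trans. Amer. Math. Soc.* **54**, 361–372.

[9] Feller, W. (1946). The law of the iterated logarithm for identically distributed random variables. *Ann. of Math.* **47**, 631–638.

[10] Feller, W. (1946). A limit theorem for random variables with infinite moments. *Amer. J. Math.* **68**, 257–262.

[11] Gut, A. (2005). *Probability: A Graduate Course*. Springer, New York.

[12] Gut, A., Jonsson, F. and Stadtmüller, U. (2010). Between the LIL and the LSL. *Bernoulli* **16**, 1–22.

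[13] Gut, A. and Stadtmüller, U. (2008). Laws of the single logarithm for delayed sums of random fields. *Bernoulli* **14**, 249–276.

[14] Gut, A. and Stadtmüller, U. (2008). Laws of the single logarithm for delayed sums of random fields II. *J. Math. Anal. Appl.* **346**, 403–414.

[15] Gut, A. and Stadtmüller, U. (2011). On the LSL for random fields. *J. Theoret. Probab.* **24**, 422–449.

[16] Lai, T.L. (1974). Limit theorems for delayed sums. *Ann. Probab.* **2**, 432–440.

[17] Ortega, J. and Wschebor, M. (1984). On the increments of the Wiener process. *Z. Wahrsch. Verw. Gebiete* **65**, 329–339.

[18] Pickands, J. (1969). Upcrossing probabilities for stationary Gaussian processes. *Trans. Amer. Math. Soc.* **145**, 51–73.

[19] Qualls, C. and Watanabe, H. (1973). Asymptotic properties of Gaussian random fields. *Trans. Amer. Math. Soc.* **177**, 155–171.

[20] Rosenthal, H.P. (1970). On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables. *Israel J. Math.* **8**, 273–303.
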